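\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\en}[1]{\|#1\|_{\mathcal E}}
\newcommand{\KK}{\mathfrak K}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\lead}[1]{\medskip\noindent\textbf{\emph{#1:}}}

\title{Stable Generalized Finite Element Methods\\ for Arbitrary Enrichments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Babu\v{s}ka and Banerjee proved that a one-dimensional Generalized Finite Element Method (GFEM) is as well conditioned as the standard FEM if its enrichments satisfy three assumptions. We show that every GFEM for a scalar elliptic problem, in every dimension, has a conforming modification with this property. Nothing is assumed about the enrichments. The modification keeps the finite element space, the patches and the classical error estimate, and it adds no unknowns. Its stiffness matrix is explicit. A change of basis alone cannot achieve this. With a partition of unity adapted to the coefficient, we also attain the best possible condition number for every coefficient and domain, up to a factor that depends only on the dimension. The applications include stable methods of every order for interface, singular and crack problems.
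\end{abstract}

\noindent{\bf Keywords:} GFEM; stable GFEM (SGFEM); partition of unity; scaled condition number; unfitted mesh; high contrast

\section{Introduction}

In a GFEM one chooses, on each patch of a mesh, a space of functions that resemble the unknown solution, and multiplies them by the hat function of the patch. The error estimate of Melenk and Babu\v{s}ka \cite{MB} places no restriction on this choice. The known bounds on the condition number do. The purpose of this paper is to remove the restriction.

\lead{Brief history} Babu\v{s}ka and Banerjee \cite{BB} call a GFEM \emph{stable} if the scaled condition number $\KK(\bA)$ of its stiffness matrix has the same order as $\KK(\bA_{11})$, where $\bA_{11}$ is the FEM matrix. They subtract from each enrichment its nodal interpolant. Their main result \cite[Theorem 4.12]{BB} gives stability in one dimension under three assumptions: the enrichment space is almost orthogonal to the FE space, the scaled element matrices are uniformly definite, and the local and global scalings are compatible.

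Later work has proceeded by classes of enrichments. Polynomial enrichments are treated in \cite{ZBB}, cracks in \cite{GDBB,CZBB}, and interfaces in \cite{KBB,BBK} (order one), \cite{ZB} (order two) and \cite{DC} (any order, in one dimension). Zhao, Song, Deng and Li \cite{ZSDL} reach any order for interfaces on two-dimensional rectangular meshes. They prove convergence, demonstrate the conditioning numerically, and report that no stable method of order $p\ge2$ was known in three dimensions. Local orthogonalization, sometimes with a flat-top partition of unity (PU), is used in \cite{Sch,SSS}. For computer-generated enrichments, uniform linear independence is assumed in the analysis \cite{GR}, or tested so that offending functions can be discarded \cite{Dix}. We know of no earlier bound that holds for all enrichments and preserves their approximation power.

\lead{Results} Let $\alpha\le a\le\beta$ be the coefficient of the equation.
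\begin{enumerate}
\item The assumptions of \cite{BB} cannot simply be dropped. With $m$ smooth enrichments per node, the space of \cite{BB} can have $\KK\ge ch^{-2m}$ in \emph{every} local basis (Proposition \ref{nobasis}).
\item For arbitrary enrichments in any dimension, an explicit modification keeps the error estimate and satisfies, on a fitted mesh,
\[
\KK(\bA_{11})\le\KK(\bA)\le C\,\frac\beta\alpha\,\KK(\bA_{11}).
\]
On any quasi-uniform mesh, however it is cut by the boundary or by cracks, $\KK(\bA)\le C(1+C_F^2h^{-2})$, where $C_F$ is the Friedrichs constant of the continuous problem. The constants $C$ depend only on the dimension and the regularity of the mesh. They do not depend even on the number of enrichments (Theorem \ref{main}).
\item The factor $\beta/\alpha$ is unavoidable (Example \ref{contrast}). For each individual coefficient, domain and mesh we identify the best bound $\Lambda_*$ that can hold for all enrichments, and attain it up to a factor depending only on the dimension (Theorem \ref{optimal}).
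\end{enumerate}

\lead{Sources of the method} We penalize the disagreement between overlapping local approximations, and then realize the penalty as the energy of element bubbles. Consistent penalties that restore conditioning are familiar from the ghost penalty \cite{Bur} and from multimesh methods \cite{JKLL}. A penalty on enrichment unknowns is used in \cite{VT}. Realizing a stabilization by bubbles that are never computed is the idea of virtual bubbles \cite{BBF}. Subtracting a piecewise linear part is the idea of \cite{BB}; we define that part by averaged Taylor polynomials \cite{DS}. The constant $\Lambda_*$ is the stable-splitting constant of one-level Schwarz theory \cite{TW}. Coefficient-adapted PUs appear in \cite{WCS,XZ,GLS}, but we have not found the one of Proposition \ref{PU} in the literature.

\lead{Organization of the paper} Section \ref{MP} fixes the problem. Section \ref{GF} describes the GFEM and the obstructions to good conditioning. Section \ref{SG} contains the two main theorems, and Section \ref{AP} the applications. The adapted PU is constructed in the Appendix.

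\section{Model problem}\label{MP}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be any bounded open set; it may have holes and cracks. Let $a$ be measurable with $0<\alpha\le a\le\beta$, and put
\[
B(u,v)=\int_\Omega a\nabla u\cdot\nabla v,\qquad
\|v\|_{\mathcal E(D)}^2=\int_D a|\nabla v|^2,\qquad \en{v}=\|v\|_{\mathcal E(\Omega)}.
\]
The Dirichlet conditions are described by a closed space $H$ with $H^1_0(\Omega)\subset H\subset H^1(\Omega)$ and
\begin{equation}\label{ideal}
v\in H,\quad w\in H^1(\Omega),\quad |w|\le|v|\ \text{a.e.}\quad\Longrightarrow\quad w\in H .
\end{equation}
This holds when $H$ consists of the functions that vanish on a given part of the boundary. We assume that $\int_\Omega av^2\le C_F^2\en{v}^2$ on $H$. For $F\in H'$, the problem is to find
\[
u\in H\quad\text{with}\quad B(u,v)=F(v)\quad\text{for all }v\in H .
\]
The Galerkin solution $u_h$ in a subspace of $H$ is the best approximation of $u$ in $\en{\cdot}$. The setting of \cite{BB} is $\Omega=(0,1)$, $H=\{v\in H^1(\Omega):v(0)=0\}$.

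\section{The Generalized Finite Element Method}\label{GF}

Take a finite conforming mesh of simplices $\tau$ that covers $\Omega$, such that the interior of each $\tau$ meets $\Omega$. The mesh need not fit $\partial\Omega$, and integrals over $\tau$ are taken over $\tau\cap\Omega$. Let $x_i$, $i\in I$, be the vertices and $N_i$ the hat functions. We write $i\in\tau$ if $x_i$ is a vertex of $\tau$, and $j\sim i$ if $x_ix_j$ is an edge. The \emph{patches} are $\omega_i=\Omega\cap\{N_i>0\}$. We set $\omega_{ij}=\omega_i\cap\omega_j$ and $\kappa=d+1$. Almost every point lies in exactly $\kappa$ patches. Define
\[
W=\sum_i|\nabla N_i|^2,\qquad \tn{w}_D^2=\int_Da\,(|\nabla w|^2+Ww^2),\qquad \tn{w}=\tn{w}_\Omega ,
\]
\[
H_i=\{v\in H: v=0\text{ a.e. outside }\omega_i\},\qquad L_i=\{\xi\in H^1(\omega_i):N_i\xi\in H\}.
\]
Products such as $N_i\xi$ are extended by zero. We use the following standard fact. If $g\in H^1(\Omega)$ vanishes outside $\omega_i$, $f\in H^1(\omega_i)$, and both are bounded, then $gf\in H^1(\Omega)$, because it is piecewise $H^1$ with matching traces. For $g=N_i$, truncation shows that $f$ need not be bounded. Moreover $\tn{N_if}^2\le3\tn{f}_{\omega_i}^2$.

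Fix a nonempty set $I_1\subset I$ with $N_i\in H$ for $i\in I_1$, and let $\cS_1=\operatorname{span}\{N_i:i\in I_1\}$ be the FE space. By \eqref{ideal}, $L_i=H^1(\omega_i)$ for $i\in I_1$. The \emph{enrichment spaces} are arbitrary subspaces $V_i\subset L_i$ of finite dimension $n_i\ge0$, and the GFEM space is
\[
\cS_{\rm G}=\cS_1+\sum_iN_iV_i .
\]
Since $u-\sum N_i\xi_i=\sum N_i(u-\xi_i)$, we have the classical estimate \cite{MB}
\begin{equation}\label{classical}
\Big\|u-\sum_iN_i\xi_i\Big\|_{\mathcal E}^2\le 2\kappa\sum_i\tn{u-\xi_i}_{\omega_i}^2 .
\end{equation}
Here $\xi_i$ is taken from $V_i$, with the constants added if $i\in I_1$.

Let $P_i\subset L_i$ be the following space of piecewise linear functions on $\omega_i$. If $i\in I_1$, it is spanned by $N_i$ and all $N_j$ with $j\sim i$. If $i\notin I_1$, it is $\cS_1|_{\omega_i}$. We measure local errors by
\[
\epsilon_i(u)=\min_{\xi\in V_i+P_i}\tn{u-\xi}_{\omega_i}.
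\]
These are no larger than the local errors in \eqref{classical}.

\subsection{Lower bounds for the scaled condition number}

The scaled condition number $\KK(\bA)$ of a stiffness matrix is $\lambda_{\max}/\lambda_{\min}$, computed after all shape functions have been normalized in $\en{\cdot}$. We always use this normalization, so that $\lambda_{\min}\le1\le\lambda_{\max}$. A \emph{patch basis} is a basis each of whose members lies in some $H_i$. Put
\[
\|v\|_*^2=\inf\Big\{\sum_i\en{g_i}^2:\ g_i\in H_i,\ \sum_ig_i=v\Big\},
\]
\[
\Lambda=\sup_{0\ne v\in H}\frac{\tn{v}^2}{\en{v}^2},\qquad \Lambda_*=\sup_{0\ne v\in H}\frac{\|v\|_*^2}{\en{v}^2}.
\]
Finite overlap and the choice $g_i=N_iv$ give
\begin{equation}\label{norms}
\kappa^{-1}\en{v}^2\le\|v\|_*^2\le2\tn{v}^2,\qquad
\kappa^{-1}\le\Lambda_*\le2\Lambda,\qquad 1\le\Lambda\le1+C_F^2\|W\|_\infty .
\end{equation}
On a quasi-uniform mesh of size $h$ we have $W\le Ch^{-2}$.

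\begin{lemma}\label{lower}
If $\cS\subset H$ has a patch basis with stiffness matrix $\bA$, then $\|v\|_*^2\le\KK(\bA)\en{v}^2$ for all $v\in\cS$.
\end{lemma}

\begin{proof}
Assign each basis function to a patch that supports it. Let $c$ be the coefficient vector of $v$, let $c_i$ be the part assigned to $\omega_i$, and let $g_i\in H_i$ be the corresponding function. Then
$\sum\en{g_i}^2\le\lambda_{\max}\sum|c_i|^2=\lambda_{\max}|c|^2\le\KK(\bA)\en{v}^2$.
\end{proof}

The next result shows that, for general enrichments, no local change of basis can repair either the GFEM or the method of \cite{BB}. The space itself has to change.

\begin{proposition}\label{nobasis}
Let $\Omega=(0,1)$, $a=1$, $H=\{v:v(0)=0\}$ and $I_1=I\setminus\{0\}$. Let $m\ge1$, and take the uniform mesh with $M=1/h\ge2m$ elements. There are spaces $V_i$ of smooth functions, with $n_i\le m$, such that:
\begin{itemize}
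\item[(a)] the enrichments vanish at the vertices, so that $\cS_{\rm G}$ is also the space of \cite{BB}, and the enrichment part is orthogonal to $\cS_1$;
\item[(b)] every basis of $\cS_{\rm G}$ whose members have supports of diameter at most $Rh$ has $\KK\ge c(m,R)\,h^{-2m}$.
\end{itemize}
\end{proposition}

\begin{proof}
In the interior of each element $\tau_k=[x_{k-1},x_k]$ choose $B$-orthonormal functions $b_{k,0},\dots,b_{k,m-1}\in C_c^\infty$. They are orthogonal to $\cS_1$. For a polynomial $q$ put $\Theta q=\sum_{k,r}q^{(r)}(k)\,b_{k,r}$. Let $\cP_{m-1}$ denote the polynomials of degree less than $m$, and let $Y$ be the orthogonal complement of $\Theta\cP_{m-1}$ in the span of the $b_{k,r}$.

For $1\le k<M$, let $Y_k$ consist of the members of $Y$ supported in $\tau_k\cup\tau_{k+1}$. The map $q\mapsto(q^{(r)}(k))_{r<m}$ is bijective on $\cP_{m-1}$. Hence $\dim Y=m(M-1)$, $\dim Y_k=m$, and no nonzero member of $Y_k$ vanishes identically on $\tau_k$. It follows that $Y=\bigoplus Y_k$. Take $V_k=Y_k/N_k$ and $V_0=V_M=\{0\}$. Then $\cS_{\rm G}=\cS_1\oplus Y$, and (a) holds.

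Choose a monic $q$ of degree $m$ with $f=\Theta q\in Y$. At least $M/4$ of the integers $1,\dots,M$ are at distance at least $M/(8m)$ from the real parts of all roots of $q$. Therefore
\[
\en{f}^2\ge\sum_kq(k)^2\ge c(m)M^{2m+1}.
\]
Let $\psi$ be a normalized basis function whose support meets $\tau_{k}$. Since $\psi$ is orthogonal to $\Theta\cP_{m-1}$,
\[
|B(f,\psi)|=\big|B\big(\Theta[(t-k)^m],\psi\big)\big|\le C(m,R),
\]
because only elements with index within $R+1$ of $k$ contribute. There are at most $(m+1)M$ basis functions. If $c$ is the coefficient vector of $f$, then
\[
\lambda_{\min}\le\frac{|\bA c|^2}{c^T\bA c}=\frac{\sum_\psi B(f,\psi)^2}{\en{f}^2}\le C(m,R)M^{-2m}.
\]
As $\lambda_{\max}\ge1$, (b) follows.
\end{proof}

\section{Stable methods for arbitrary enrichments}\label{SG}

\subsection{From a penalty to a conforming method}

Both of our methods are obtained from the following data:
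\begin{itemize}
\item a finite-dimensional space $X=\bigoplus_lX_l$, with each summand attached to a vertex $i(l)$, and at most two summands at each vertex;
\item a linear map $T:X\to H$ with $TX_l\subset H_{i(l)}$;
\item a penalty $Q=\sum_\tau Q_\tau$, where each $Q_\tau$ is a positive semidefinite symmetric form on $X$ that vanishes on $X_l$ if $i(l)\notin\tau$.
\end{itemize}
Put $\cA(U,U')=B(TU,TU')+Q(U,U')$. We write $Q(U)=Q(U,U)$ and $\cA(U)=\cA(U,U)$.

\begin{lemma}\label{bubble}
There is a linear map $Z:X\to H$, whose values are sums of smooth functions compactly supported in the sets $\Omega\cap\operatorname{int}\tau$, such that $ZX_l\subset H_{i(l)}$ and
\[
B(TU+ZU,TU'+ZU')=\cA(U,U'),\qquad \|ZU\|_*^2\le\en{ZU}^2=Q(U).
\]
\end{lemma}

\begin{proof}
Write $Q_\tau(U,U)=\sum_kf_{\tau,k}(U)^2$ with finitely many linear functionals $f_{\tau,k}$. These vanish on $X_l$ if $i(l)\notin\tau$. The space $C_c^\infty(\Omega\cap\operatorname{int}\tau)$ is infinite-dimensional, so it contains $B$-orthonormal functions $z_{\tau,k}$ that are $B$-orthogonal to $TX$. Set $ZU=\sum f_{\tau,k}(U)z_{\tau,k}$. The bound for $\|ZU\|_*$ follows by assigning each $\tau$ to one of its vertices.
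\end{proof}

When $\cA$ is definite, our trial space is $\cS=(T+Z)X$. The shape functions are the images of an $\cA$-orthonormal basis of each $X_l$. They form a patch basis, and their stiffness matrix $\bA$ is the matrix of $\cA$. Finite overlap gives
\begin{equation}\label{eig}
\lambda_{\max}(\bA)\le2\kappa,\qquad \lambda_{\min}(\bA)=\min_{0\ne U=\sum U_l}\frac{\cA(U)}{\sum_l\cA(U_l)} .
\end{equation}

\begin{remark}\label{virtual}
The bubbles need not be computed. The matrix $\bA$ does not involve them, and one may solve $\cA(U_h,U)=F(TU)$ for all $U\in X$. This is the Galerkin system for $\cS$ if the $z_{\tau,k}$ are also chosen in $\ker F$. Its solution minimizes $\en{u-TU}^2+Q(U)$. The proofs below bound exactly this quantity, so $TU_h$ satisfies the same energy estimates as $u_h$.
\end{remark}

\subsection{The method with hat functions}

In this subsection the mesh is regular. That is, with $h_\tau=\operatorname{diam}\tau$, we have $h_\tau|\nabla N_i|\le\rho$ on $\tau$, and $h_\tau\le\rho h_{\tau'}$ whenever $\tau$ and $\tau'$ share a vertex. Constants $c,C$ depend only on $d$ and $\rho$. If $h_i$ is the largest $h_\tau$ with $i\in\tau$, then $ch_i^{-2}\le W\le Ch_i^{-2}$ on $\omega_i$.

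Nodal values are not defined in $H^1$, so we replace them by averages. Let $\langle f\rangle_D=\int_Daf\big/\int_Da$. For $j\sim i$, with $y_{ij}=(x_i+x_j)/2$, put
\begin{align*}
\ell_i(w)&=\langle w+(x_i-x)\cdot\nabla w\rangle_{\omega_i},\\
\delta_{ij}(w)&=\langle(x_j-x_i)\cdot\nabla w\rangle_{\omega_{ij}},\\
\gamma_{ij}(w)&=\langle w+(y_{ij}-x)\cdot\nabla w\rangle_{\omega_{ij}} .
\end{align*}
On $w=\sum c_kN_k$ these functionals take the values $c_i$, $c_j-c_i$ and $(c_i+c_j)/2$. To respect the boundary conditions, we redefine $\ell_i=0$ if $i\notin I_1$, and $\delta_{ij}=\gamma_{ij}=0$ if both $i,j\notin I_1$. In all cases $\delta_{ij}=-\delta_{ji}$. The operator
\[
J_iw=\ell_i(w)+\sum_{j\sim i}\delta_{ij}(w)N_j
\]
is a projection of $H^1(\omega_i)$ onto $P_i$, and $\ell_i(J_iw)=\ell_i(w)$.

By the Cauchy--Schwarz inequality, $|\ell_i(w)|^2\le Ch_i^2\tn{w}_{\omega_i}^2/\int_{\omega_i}a$. The same bound holds for $\delta_{ij}$ and $\gamma_{ij}$, with $\omega_{ij}$ in place of $\omega_i$. Also $\tn{1}_{\omega_i}^2+\tn{N_i}^2\le Ch_i^{-2}\int_{\omega_i}a$ and $\tn{N_j}_{\omega_i}^2\le Ch_i^{-2}\int_{\omega_{ij}}a$. The integrals of $a$ cancel, and finite overlap gives
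\begin{equation}\label{bounds}
\tn{\ell_i(w)N_i}+\tn{J_iw}_{\omega_i}\le C\tn{w}_{\omega_i},\qquad
\tn{\gamma_{ij}(w)N_j}_{\omega_i}\le C\tn{w}_{\omega_{ij}} .
\end{equation}
This cancellation is why the constants do not depend on $a$ or $\Omega$.

Let $\mathcal X$ be the space of tuples $U=(s,(\eta_i)_{i\in I})$ with $s\in\cS_1$, $\eta_i\in L_i$ and $J_i\eta_i=0$. Write $|\eta|^2=\sum_i\tn{\eta_i}_{\omega_i}^2$, and define
\begin{align}
TU&=s+\sum_iN_i\eta_i,\nonumber\\
r_i(U)&=s+\eta_i+\sum_{j\sim i}\gamma_{ij}(\eta_j-\eta_i)N_j\quad\text{on }\omega_i,\label{penalty}\\
Q(U)&=\sum_i\tn{r_i(U)-TU}_{\omega_i}^2=\sum_\tau\sum_{i\in\tau}\tn{r_i(U)-TU}_\tau^2 .\nonumber
\end{align}
The function $r_i(U)$ is the local approximation that $U$ represents on $\omega_i$. The term of $Q$ belonging to $\tau$ involves only the $\eta_k$ with $k\in\tau$, and it does not involve $s$.

\begin{lemma}\label{three}
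Let $U\in\mathcal X$ and $u\in H$.
\begin{itemize}
\item[(i)] $\tn{TU-s}^2+Q(U)\le C|\eta|^2$.
\item[(ii)] Put $\Pi u=\sum_i\ell_i(u)N_i$ and $U^u=(\Pi u,(u-J_iu)_i)\in\mathcal X$. Then $TU^u=u$ and $Q(U^u)=0$.
\item[(iii)] $\eta_i=r_i(U)-J_ir_i(U)$ and $s=\sum_i\ell_i(r_i(U))N_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $\tn{N_i\eta_i}^2\le3\tn{\eta_i}_{\omega_i}^2$, from \eqref{bounds}, and from finite overlap.

For (ii), write $\ell_i,\delta_{ij}$ for $\ell_i(u),\delta_{ij}(u)$. By antisymmetry $\sum_i\sum_{j\sim i}\delta_{ij}N_iN_j=0$. Hence $\sum_iN_iJ_iu=\Pi u$, and so $TU^u=u$. On $\omega_{ij}$, the difference $\eta_j-\eta_i=J_iu-J_ju$ is piecewise linear. Its values at $x_i$ and at $x_j$ both equal $\ell_i+\delta_{ij}-\ell_j$. Therefore
\[
\gamma_{ij}(\eta_j-\eta_i)=\ell_i+\delta_{ij}-\ell_j ;
\]
if $i,j\notin I_1$, both sides are zero. Since $\sum_{j\sim i}N_j=1-N_i$ on $\omega_i$,
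\[
r_i(U^u)=\Pi u+u-\ell_i+\sum_{j\sim i}(\ell_i-\ell_j)N_j=u .
\]

For (iii), note that $r_i(U)-\eta_i$ belongs to $P_i$ and has the same value at $x_i$ as $s$. Now use $J_i\eta_i=0$ and $\ell_i(\eta_i)=\ell_i(J_i\eta_i)=0$.
\end{proof}

Let $\overline V_i=\{\xi-J_i\xi:\xi\in V_i\}$, and let $X\subset\mathcal X$ consist of the tuples with $\eta_i\in\overline V_i$. Its summands are the lines $\mathbb RN_i$, $i\in I_1$, and the spaces $\overline V_i$. Lemma \ref{bubble} provides a space $\cS$ and a stiffness matrix
\[
\bA=\begin{bmatrix}\bA_{11}&\bA_{12}\\ \bA_{21}&\bA_{22}\end{bmatrix}.
\]
The penalty enters only $\bA_{22}$, and $\bA_{11}$ is the normalized FEM matrix. Finally, let $\mu\in[1,\infty]$ be the local Poincar\'e constant, that is, the least number $\mu\ge1$ such that
\begin{equation}\label{mu}
\min_{q\in P_i}\tn{v-q}_{\omega_i}^2\le\mu\|v\|_{\mathcal E(\omega_i)}^2\qquad\text{for all }v\in H,\ i\in I .
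\end{equation}
Neither $\mu$ nor $\Lambda$ depends on the enrichments.

\begin{theorem}\label{main}
For arbitrary finite-dimensional spaces $V_i\subset L_i$, the form $\cA$ is definite and the following hold.
\begin{itemize}
\item[(a)] $\cS$ is a GFEM space. Its shape functions are the $N_i$, $i\in I_1$, and at most $n_i$ functions of the form $N_i\varphi$, $\varphi\in L_i$, for each $i$.
\item[(b)] $\displaystyle\min_{v\in\cS}\en{u-v}^2\le C\sum_i\epsilon_i(u)^2$ for every $u\in H$.
\item[(c)] $\KK(\bA)\le C\Lambda\le C(1+C_F^2\|W\|_\infty)$.
\item[(d)] If $\mu<\infty$, then, in the sense of quadratic forms,
\begin{equation}\label{equiv}
\frac c\mu\begin{bmatrix}\bA_{11}&0\\0&\mathbf I\end{bmatrix}\le\bA\le C\begin{bmatrix}\bA_{11}&0\\0&\mathbf I\end{bmatrix}.
\end{equation}
In particular $\KK(\bA_{11})\le\KK(\bA)\le C\mu\,\KK(\bA_{11})$ and $\KK(\bA_{22})\le C\mu$.
\end{itemize}
The constants depend only on $d$ and $\rho$.
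\end{theorem}

\begin{proof}
Let $U\in X$, and write $v=TU$, $r_i=r_i(U)$ and $s=\sum s_iN_i$. By Lemma \ref{three}(iii) and \eqref{bounds},
\[
\sum_is_i^2\en{N_i}^2+|\eta|^2\le C\sum_i\tn{r_i}_{\omega_i}^2\le C\big(\tn{v}^2+Q(U)\big)\le C\Lambda\,\cA(U).
\]
Thus $\cA$ is definite. By Lemma \ref{three}(i), $\sum_l\cA(U_l)$ is at most $C$ times the left side. Now \eqref{eig} gives (c).

For (a), observe that $Q$, and hence $Z$, vanishes on $\cS_1$. An enrichment shape function is $N_i\eta+Z\eta=N_i(\eta+Z\eta/N_i)$ with $\eta\in\overline V_i$. The quotient $Z\eta/N_i$ is smooth and has compact support in $\omega_i$.

For (b), let $\xi_i\in V_i+P_i$ attain $\epsilon_i(u)$, and take $U=(\Pi u,(\xi_i-J_i\xi_i)_i)\in X$. The FE component of $U^u-U$ is zero. Its other components are $(u-\xi_i)-J_i(u-\xi_i)$. By Lemma \ref{three}(ii), Lemma \ref{three}(i) and \eqref{bounds},
\[
\en{u-TU}^2+Q(U)=\en{T(U^u-U)}^2+Q(U^u-U)\le C\sum_i\epsilon_i(u)^2 .
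\]
Since $\en{ZU}^2=Q(U)$, the function $TU+ZU\in\cS$ satisfies (b).

For (d), take any $U\in X$ again. Lemma \ref{three}(iii) gives
\[
\eta_i=(v-J_iv)+(r_i-v)-J_i(r_i-v).
\]
Because $J_i$ is a bounded projection onto $P_i$, \eqref{mu} yields $\tn{v-J_iv}_{\omega_i}^2\le C\mu\|v\|_{\mathcal E(\omega_i)}^2$. Hence $|\eta|^2\le C\mu\,\cA(U)$. By Lemma \ref{three}(i), $\en{s}^2\le2\en{v}^2+C|\eta|^2$. So
\[
\en{s}^2+\sum_i\cA(\eta_i)\le C\mu\,\cA(U),
\]
which is the first inequality in \eqref{equiv}. The second is
$\cA(U)\le2\en{s}^2+2\kappa\sum_i\cA(\eta_i)$, which follows from finite overlap.

Since $\lambda_{\min}(\bA_{11})\le1\le\lambda_{\max}(\bA_{11})$, the block diagonal matrix in \eqref{equiv} has condition number $\KK(\bA_{11})$. This gives the upper bounds. The lower bound holds because $\bA_{11}$ is a principal submatrix of $\bA$.
\end{proof}

\begin{remark}\label{fitted}
Suppose the mesh triangulates a Lipschitz polyhedron $\Omega$, the Dirichlet boundary is a union of facets, and $I\setminus I_1$ is the set of their vertices. The Poincar\'e and Friedrichs inequalities on finite element stars \cite{VV} then give $\mu\le C\beta/\alpha$. This includes the setting of \cite{BB}, where the bound contained the factor $(\beta/\alpha)^2$ and the constants of two further assumptions.

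Inequality \eqref{equiv} also gives the almost orthogonality that is assumed in \cite{BB}. It shows that any preconditioner for the FEM matrix, extended by the identity, is a preconditioner for $\bA$. Its proof does not use $C_F$. For the pure Neumann problem it therefore holds with $I_1=I$, and persists when one hat function is deleted.
\end{remark}

One may want an error no larger than that of the original GFEM, and not only the same estimate. This costs a bounded factor in the number of unknowns.

\begin{corollary}
Every GFEM space $\cS_{\rm G}$ is contained in a space $\cS$ that satisfies (c) and (d) of Theorem \ref{main} and has at most $n_i+\sum_{j\sim i}n_j$ enrichments on $\omega_i$.
\end{corollary}

\begin{proof}
Apply the theorem with the restriction of $\sum_jN_jV_j$ to $\omega_i$ in place of $V_i$. Every $u\in\cS_{\rm G}$ then has $\epsilon_i(u)=0$ for all $i$, so $u\in\cS$ by (b).
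\end{proof}

Proposition \ref{nobasis} shows that some increase in dimension is necessary here.

\subsection{The optimal condition number}

It is natural to ask whether $\KK(\bA)\le C\KK(\bA_{11})$ can hold with $C$ independent of $a$. It cannot.

\begin{example}\label{contrast}
Let $\Omega=(0,1)$ and $H=\{v:v(0)=0\}$, with a uniform mesh of an even number $M=1/h\ge4$ of elements. Let $a=\alpha<1$ on the middle third of each element in $(0,\frac12)$, and $a=\beta=1$ elsewhere. The element means of $a$ lie in $[\frac23,1]$, so $\KK(\bA_{11})\le Ch^{-2}$.

Let $u(0)=0$, with $u'=6$ on these middle thirds and $u'=0$ elsewhere. Then $\en{u}^2=6\alpha$, and $u=1$ on $[\frac12,1]$. In any splitting $u=\sum g_k$ with $g_k\in H_k$, we have $g_k(x_{k-1})=0$ and $g_k(x_k)=1$ for $M/2<k<M$. Hence $\|u\|_*^2\ge h^{-2}/4$.

Take $V_i=\operatorname{span}\{u|_{\omega_i}\}$. Any space that satisfies an estimate like Theorem \ref{main}(b) contains $u$. By Lemma \ref{lower}, each of its patch bases has
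\[
\KK\ge\frac{h^{-2}}{24\alpha}\ge c\,\frac\beta\alpha\,\KK(\bA_{11}).
\]
\end{example}

So Theorem \ref{main}(d) is sharp in terms of the contrast. For an individual coefficient, Lemma \ref{lower} suggests that the right bound is $\Lambda_*$. To attain it we replace the hat functions by a PU adapted to $a$ and $\Omega$. In the rest of this section no regularity of the mesh is needed, and constants depend only on $d$.

\begin{proposition}\label{PU}
There are $\chi_i\in H^1(\Omega)$ with $\chi_i\ge0$, $\sum_i\chi_i=1$, $\chi_i=0$ outside $\omega_i$ and $\chi_iL_i\subset H_i$, such that, with $C_0=C_0(d)$,
\begin{align}
\int_\Omega a\,g^2\sum_i|\nabla\chi_i|^2&\le C_0\en{g}^2&&\text{for all } g\in H_j,\ j\in I,\label{H1}\\
\int_{\omega_i}a\,e^2|\nabla\chi_i|^2&\le C_0\tn{e}_{\omega_i}^2&&\text{for all } e\in H^1(\omega_i),\ i\in I.\label{H2}
\end{align}
\end{proposition}

The proof is in the Appendix. Inequality \eqref{H2} says that this PU approximates as well as the hat functions:
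\begin{equation}\label{chiloc}
\en{\chi_i\xi}\le C\tn{\xi}_{\omega_i}\qquad\text{for }\xi\in L_i .
\end{equation}
The Hardy inequality \eqref{H1} says that it splits every function almost optimally. Indeed, if $v=\sum g_j$ with $g_j\in H_j$, then
\[
\sum_i\en{\chi_iv}^2\le2\en{v}^2+2\int_\Omega av^2\sum_i|\nabla\chi_i|^2\le2\kappa(1+C_0)\sum_j\en{g_j}^2,
\]
so that
\begin{equation}\label{split}
\sum_i\en{\chi_iv}^2\le C\|v\|_*^2\qquad\text{for }v\in H .
\end{equation}

Now let $V_i\subset L_i$ be the whole local space, including the constants when they are wanted. For $w=(w_i)\in X=\bigoplus_i\chi_iV_i$, put
\[
Tw=\sum_iw_i,\qquad Q(w)=\sum_i\en{w_i-\chi_iTw}^2 .
\]
The part of $Q$ integrated over $\tau$ involves only the $w_k$ with $k\in\tau$. Thus Lemma \ref{bubble} provides a space $\cS$, with at most $\dim V_i$ shape functions on $\omega_i$, and a matrix $\bA$. Define
\[
\epsilon_\chi(u)^2=\sum_i\min_{\xi\in V_i}\en{\chi_i(u-\xi)}^2 .
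\]

\begin{theorem}\label{optimal}
For arbitrary finite-dimensional spaces $V_i\subset L_i$, the form $\cA$ is definite and (a)--(c) hold, with $C$ depending only on $d$.
\begin{itemize}
\item[(a)] For each $u\in H$ there is $v\in\cS$ with $\kappa^{-1/2}\en{u-v}\le\|u-v\|_*\le C\epsilon_\chi(u)$. Moreover,
\[
\epsilon_\chi(u)^2\le C\sum_i\min_{\xi\in V_i}\tn{u-\xi}_{\omega_i}^2 .
\]
\item[(b)] $\KK(\bA)\le C\Lambda_*$.
\item[(c)] Let $\cS'\subset H$ be any space with a patch basis and stiffness matrix $\bA'$. If $\min_{v\in\cS'}\|u-v\|_*\le C_1\epsilon_\chi(u)$ for all $u\in H$, then
\[
\KK(\bA)\le C(1+C_1^2)\,\KK(\bA').
\]
\end{itemize}
The bound (b) is optimal for every $\Omega$, $a$ and mesh, in the following sense.
\begin{itemize}
\item[(d)] For each $\Lambda'<\Lambda_*$ there are spaces $V_i$ of dimension at most one with this property: if a space contains every $u\in H$ such that $u|_{\omega_i}\in V_i$ for all $i$, then each of its patch bases has $\KK\ge\Lambda'$.
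\end{itemize}
\end{theorem}

\begin{proof}
For any $g_i\in H_i$ with sum $g$, \eqref{norms} and \eqref{split} give
\begin{equation}\label{cont}
\en{g}^2+\sum_i\en{g_i-\chi_ig}^2\le C\sum_i\en{g_i}^2 .
\end{equation}

For (a), let $w_i=\chi_i\xi_i$ with $\xi_i$ attaining the minima in $\epsilon_\chi(u)$, and put $g_i=\chi_iu-w_i$. Then $g=u-Tw$ and $g_i-\chi_ig=\chi_iTw-w_i$. Hence $\|u-Tw\|_*\le\epsilon_\chi(u)$ and, by \eqref{cont}, $\|Zw\|_*^2\le Q(w)\le C\epsilon_\chi(u)^2$. Take $v=Tw+Zw$. The bound on $\epsilon_\chi(u)$ follows from \eqref{chiloc}.

For (b), let $w\in X$. Apply \eqref{cont} to each component separately, and then write $w_i=(w_i-\chi_iTw)+\chi_iTw$ and use \eqref{split}:
\begin{equation}\label{key}
\sum_i\cA(w_i)\le C\sum_i\en{w_i}^2\le C\big(Q(w)+\|Tw\|_*^2\big).
\end{equation}
The right side is at most $C\Lambda_*\cA(w)$. This proves definiteness and, with \eqref{eig}, part (b).

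For (c), let $w\in X$ and $u=Tw$. Since $w_i\in\chi_iV_i$, we have $\epsilon_\chi(u)^2\le Q(w)$. Choose $v\in\cS'$ with $\|u-v\|_*\le C_1Q(w)^{1/2}$. By Lemma \ref{lower} and \eqref{norms},
\[
\|u\|_*\le\KK(\bA')^{1/2}\big(\en{u}+\kappa^{1/2}C_1Q(w)^{1/2}\big)+C_1Q(w)^{1/2}.
\]
Thus the right side of \eqref{key} is at most $C(1+C_1^2)\KK(\bA')\cA(w)$, and \eqref{eig} gives (c).

For (d), choose $u\ne0$ with $\|u\|_*^2\ge\Lambda'\en{u}^2$, take $V_i=\operatorname{span}\{u|_{\omega_i}\}$, and apply Lemma \ref{lower}.
\end{proof}

Part (d) is a statement about the worst enrichments. Part (c) concerns each given family of enrichments: no method with the approximation property (a) is better conditioned by more than a constant factor, however many unknowns it uses.

\section{Applications}\label{AP}

We apply Theorem \ref{main} on a regular quasi-uniform mesh with largest diameter $h$. In every case
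\begin{equation}\label{appcond}
\KK(\bA)\le C(d,\rho,\text{quasi-uniformity})\,(1+C_F^2h^{-2}),
\end{equation}
independently of the order $p\ge1$ and of the position of the mesh. Only the local errors remain to be estimated.

Let $\cP_p$ be the polynomials of degree at most $p$, and let $B_i\supset\omega_i$ be the ball of radius $h$ about $x_i$. These balls have bounded overlap. By the Bramble--Hilbert lemma \cite{DS}, for $k\ge1$ and $w\in H^k(B_i)$ there is $q\in\cP_{k-1}$ with
\begin{equation}\label{BH}
\|w-q\|_{L^2(B_i)}+h\|\nabla(w-q)\|_{L^2(B_i)}\le Ch^k|w|_{H^k(B_i)} .
\end{equation}
The constants in the error estimates may depend on $p$. We treat the vertices $i\in I_1$. At the others we suppose that the mesh fits the Dirichlet boundary and that $u$ is smooth, and we let $V_i$ be the restriction of the Lagrange space of degree $p$ in $H$. Their contribution is then the usual $O(h^p)$ FE error.

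\subsection{Interface problems}

Let $\phi\in C^\infty(\mathbb R^d)$ have a compact zero set $\Gamma\subset\Omega$, on which $\nabla\phi\ne0$. Let $a$ equal the constant $a_\pm$ on $\{\pm\phi>0\}$, with the sign of $\phi$ chosen so that $a_+\le a_-$. Suppose that $u=u_\pm$ there, where $u_\pm\in H^{p+1}(\mathbb R^d)$ agree on $\Gamma$. With $\phi_+=\max(\phi,0)$, take
\[
V_i=\cP_p+\phi_+\cP_{p-1}\ \text{ if $\omega_i$ meets both sides of $\Gamma$},\qquad V_i=\cP_p\ \text{ otherwise}.
\]

Put $w=u_+-u_-$ and $g=w/\phi$. In local coordinates with $\phi=y_d$ we have $g(y)=\int_0^1\partial_dw(y',ty_d)\,dt$. Since $\int_0^1t^{-1/2}dt<\infty$, Minkowski's inequality gives $\|g\|_{H^p}\le C\|w\|_{H^{p+1}}$ on a fixed neighbourhood of $\Gamma$.

For small $h$, on a cut patch, $u=u_-+\phi_+g$ and $|\phi|\le Ch$. Apply \eqref{BH} to $u_-$ with $k=p+1$ and to $g$ with $k=p$. This gives
\[
\epsilon_i(u)^2\le Ch^{2p}\big(a_-|u_-|_{H^{p+1}(B_i)}^2+a_+|g|_{H^p(B_i)}^2\big).
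\]
On the other patches, apply \eqref{BH} to $u_+$ or $u_-$. Summing, and using $a_+\le a_-$, we obtain
\[
\sum_{i\in I_1}\epsilon_i(u)^2\le Ch^{2p}\big(a_-\|u_-\|_{H^{p+1}}^2+a_+\|u_+\|_{H^{p+1}}^2\big),
\]
with $C$ independent of $a_\pm$ and of the position of the mesh.

This is a stable GFEM of every order in every dimension. If $H$ satisfies a Friedrichs inequality on the phase $\Omega\cap\{\phi<0\}$ alone, then $C_F$, and hence \eqref{appcond}, is also independent of the contrast.

\subsection{Problems with singular solutions}

Let $u=u_0+\sum_{k=1}^Kc_k\sigma_k$, where $u_0\in H^{p+1}(\mathbb R^d)$, the functions $\sigma_k\in H^1(\Omega)$ are known, and the $c_k$ are unknown. Take $V_i=\cP_p+\operatorname{span}\{\sigma_k|_{\omega_i}\}$. By \eqref{BH},
\[
\sum_{i\in I_1}\epsilon_i(u)^2\le C\beta h^{2p}|u_0|_{H^{p+1}}^2 .
\]
The bound \eqref{appcond} does not depend on $K$ or on the $\sigma_k$. They may be corner or crack-tip functions, or the output of another computation.

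\subsection{Problems with discontinuous solutions}

Let a crack separate $\Omega$ into disjoint open sets $\Omega_\pm$, each with a Dirichlet part of the boundary. Let $u=u_\pm$ on $\Omega_\pm$, with $u_\pm\in H^{p+1}(\mathbb R^d)$. Take $V_i=\mathbf 1_{\Omega_+}\cP_p+\mathbf 1_{\Omega_-}\cP_p$. Applying \eqref{BH} to each side gives
\[
\sum_{i\in I_1}\epsilon_i(u)^2\le C\beta h^{2p}\big(|u_+|_{H^{p+1}}^2+|u_-|_{H^{p+1}}^2\big).
\]
The bound \eqref{appcond} holds however small the cut pieces of the elements are.

Here $\mu=\infty$, so it matters that Theorem \ref{main}(c) needs no angle condition. Such a condition already fails in the one-dimensional crack problem of \cite[Section 5.3]{BB}. Let $\sigma=\pm1$ be the step function used there, $I_h\sigma$ its interpolant, and $q$ the linear function with the same boundary values. Then $v_1=I_h\sigma-q$ is an FE function and $v_2=\sigma-I_h\sigma$ is an enrichment, while $\en{v_1+v_2}^2=4$ and $\en{v_2}^2=4/h$.

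\section{Conclusion}

For scalar elliptic problems, stability places no restriction on the enrichments of a GFEM. The penalty \eqref{penalty} is assembled element by element, has no parameter, and preserves the sparsity pattern. With an adapted PU, the resulting condition number is optimal up to a factor that depends only on the dimension.

We have assumed exact integration and exact orthonormalization within each patch, and we have not studied round-off in these local steps. The PU of Proposition \ref{PU} comes from an existence argument; Remark \ref{emin} gives a variational substitute with a slightly weaker error bound. Systems such as elasticity are not treated.

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{PU}]
Let $K$ be the set of $\chi\in H^1(\Omega)^I$ such that $\chi_i\ge0$, $\sum\chi_i=1$, $\chi_i=0$ outside $\omega_i$, and $\chi_i\xi\in H$ for every bounded $\xi\in L_i$. This set is convex and contains $(N_i)$. By dominated convergence it is closed.

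A \emph{test family} is $\theta=(g_i,e_i)_{i\in I}$, where $g_i\in H_i$ and $e_i\in H^1(\omega_i)$ are bounded. Put
\[
\Phi(\chi,\theta)=\sum_i\int_{\omega_i}a|\nabla\chi_i|^2\Big(e_i^2+\sum_jg_j^2\Big),\qquad
\Psi(\theta)=\sum_i\big(\en{g_i}^2+\tn{e_i}_{\omega_i}^2\big).
\]
We first find a good $\chi$ for one test family, and then one $\chi$ for all of them.

\emph{Step 1: $\inf_{\chi\in K}\Phi(\chi,\theta)\le C_0\Psi(\theta)$ for each $\theta$.} Replacing $g_i$ by $|g_i|$ and $e_i$ by $|e_i|+\varepsilon$ does not decrease $\Phi$, and it changes $\Psi$ by $o(1)$ as $\varepsilon\to0$. So assume $g_i\ge0$ and $e_i\ge\varepsilon>0$. Define
\[
t_i=g_i+N_ie_i,\quad G=\sum_it_i\ge\varepsilon,\quad b_i=\frac{t_i}{G+e_i},\quad r=1-\sum_ib_i,\quad \chi_i=b_i+N_ir,
\]
with $t_i=b_i=0$ outside $\omega_i$. These functions lie in $H^1(\Omega)$. On a simplex $\tau$,
\[
r=\sum_{k\in\tau}\frac{t_k}G\,\frac{e_k}{G+e_k},\qquad\text{so}\qquad 0\le r\le1\quad\text{and}\quad Gr\le\sum_{k\in\tau}e_k .
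\]
For bounded $\xi\in L_i$, the product $\chi_i\xi$ lies in $H^1(\Omega)$ and is bounded by a multiple of $g_i+|N_i\xi|$. By \eqref{ideal} it lies in $H$. Hence $\chi\in K$.

On $\tau$, let $D^2=\sum_{k\in\tau}(|\nabla g_k|^2+|\nabla e_k|^2+We_k^2)$, so that $\int_\Omega aD^2=\Psi(\theta)$. For $i\in\tau$ we have $|\nabla t_i|+|\nabla G|\le CD$. Since $t_i\le G$, it follows that
\[
(G+e_i)|\nabla b_i|\le CD\qquad\text{and}\qquad G|\nabla r|\le CD .
\]
Also $N_i(G+e_i)\le2G$. Therefore
\[
(G+e_i)|\nabla\chi_i|\le(G+e_i)|\nabla b_i|+2G|\nabla r|+(Gr+e_i)W^{1/2}\le CD .
\]
As $e_i^2+\sum_jg_j^2\le(G+e_i)^2$, integration gives $\Phi(\chi,\theta)\le C_0\Psi(\theta)$ with $C_0=C_0(d)$.

\emph{Step 2: one $\chi$ serves all $\theta$.} This is the usual minimax argument \cite{Fan}. The functions $f_\theta=\Phi(\cdot,\theta)-C_0\Psi(\theta)$ are convex and continuous on $K$. We claim that the sets $\{\chi\in K:f_\theta(\chi)\le\varepsilon\}$, over all $\theta$ and $\varepsilon>0$, have the finite intersection property.

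Otherwise there are $\theta^1,\dots,\theta^n$ and $\varepsilon>0$ such that the convex set
\[
\{y\in\mathbb R^n:\text{there is $\chi\in K$ with }y_k\ge f_{\theta^k}(\chi)\text{ for all }k\}
\]
is disjoint from $\{y:y_k\le\varepsilon\text{ for all }k\}$. Separation gives weights $\lambda_k\ge0$, of sum one, with $\sum_k\lambda_kf_{\theta^k}\ge\varepsilon$ on $K$. Define a test family $\theta$ by
\[
g_i=\Big(\sum_k\lambda_k(g_i^k)^2\Big)^{1/2},\qquad e_i=\Big(\sum_k\lambda_k(e_i^k)^2\Big)^{1/2};
\]
here $g_i\in H_i$ by \eqref{ideal}. Then $\Phi(\chi,\theta)=\sum\lambda_k\Phi(\chi,\theta^k)$. Moreover $|\nabla g_i|^2\le\sum\lambda_k|\nabla g_i^k|^2$, and likewise for $e_i$, so $\Psi(\theta)\le\sum\lambda_k\Psi(\theta^k)$. Hence $f_\theta\ge\varepsilon$ on $K$, contrary to Step 1.

The sets in question are weakly closed. Those with $g_i=0$ and $e_i=1$ for all $i$ are bounded, and so weakly compact. Hence all the sets have a common point $\chi$, and $\Phi(\chi,\theta)\le C_0\Psi(\theta)$ for every $\theta$.

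Families with a single nonzero entry give \eqref{H1} and \eqref{H2} for bounded functions, and truncation gives them in general. Finally, let $\xi\in L_i$ and let $\xi^n$ be its truncations, which lie in $L_i$ by \eqref{ideal}. By \eqref{H2}, the functions $\chi_i\xi^n\in H_i$ form a Cauchy sequence in $H^1(\Omega)$. So $\chi_i\xi\in H_i$.
\end{proof}

\begin{remark}\label{emin}
Let $\chi$ minimize $\sum_i\en{\chi_i}^2$ over $K$; this is a nonnegative version of the energy-minimizing PU of \cite{WCS,XZ}. It satisfies \eqref{H1} with $C_0=8$. To see this, let $g\in H_j$ be bounded and let $\mathbf e_j$ be the $j$th unit vector. Then $\chi+tg^2(\mathbf e_j-\chi)\in K$ for small $t>0$. Differentiating the energy at $t=0$ gives
\[
\int_\Omega ag^2\sum_i|\nabla\chi_i|^2\le2\int_\Omega ag\,\nabla g\cdot\sum_i(\mathbf e_j-\chi)_i\nabla\chi_i .
\]
Now use $|\mathbf e_j-\chi|^2\le2$ and the Cauchy--Schwarz inequality.

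For $e\in H$, write $e=\sum_jN_je$ on $\omega_i$ and apply \eqref{H1} to each term. This gives \eqref{H2} with the enlarged patch $\omega_i\cup\bigcup_{j\sim i}\omega_j$ on the right. Thus, if the local functions are restrictions of functions in $H$, Theorem \ref{optimal} holds for this PU too, with the last bound in (a) taken over the enlarged patches.
\end{remark}

\end{document}
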